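# The stability threshold for radiative shocks with power-law cooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the onset of overstability for the steady radiative shock of Chevalier and Imamura, a strong shock held off a wall by a layer of gas cooling at the rate $\rho^2T^\alpha$. For $1<\gamma\le 5/3$ and $\alpha<2$, the shock is spectrally stable if and only if $\alpha\ge(15-\sqrt{33})/8=1.1569\ldots$. Below this value there are infinitely many unstable overtones, with unbounded growth rates. The unstable range contains bremsstrahlung, $\alpha=1/2$, and also $\alpha=1$, which computations of the lowest modes had indicated to be stable. Instability follows from high-frequency asymptotics of an Evans function, and stability from energy estimates valid at all frequencies.

## Section 1. Introduction

Planar flow of an ideal gas losing energy by optically thin radiation is governed by
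$$
v_t+uv_x=vu_x,\qquad u_t+uu_x=-vp_x,\qquad p_t+up_x+\gamma pu_x=-(\gamma-1)\mathcal L_0\,\rho^\beta T^\alpha. \tag{1.1}
$$
Here $v=1/\rho$ is specific volume, $u$ velocity, $p$ pressure and $T=pv$ temperature, while $\gamma>1$ and $\mathcal L_0>0$ are constants. Two-body emission corresponds to $\beta=2$, and thermal bremsstrahlung to $\beta=2$, $\alpha=1/2$.

When a cold stream strikes a wall, (1.1) has a steady solution consisting of a strong shock followed by a layer in which the gas cools to zero temperature and infinite density. This is the basic model for accretion columns on white dwarfs and for radiative interstellar shocks.

Langer, Chanmugam and Shaviv [LCS] found numerically that such shocks can oscillate. Chevalier and Imamura [CI] formulated the eigenvalue problem and computed its first modes for $\gamma=5/3$, $\beta=2$. They found the fundamental unstable for $\alpha\lesssim0.4$ and the first two overtones unstable for $\alpha\lesssim0.8$. Other exponents, boundary conditions and magnetic fields are treated in, e.g., [TD,SW,RS].

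The value of $\alpha$ above which the shock is stable has remained in dispute. Simulations have suggested $1.6$, $0.6$ and $0.75$; see [SB] and the survey in [Mi, Section 1]. The closest earlier work is that of Mignone [Mi], who computed the first eight modes for $-2\le\alpha<2$ and found that all eight decay for $\alpha\gtrsim0.92$. These studies are numerical and concern finitely many modes. To our knowledge, neither stability nor instability has been proved for any $\alpha$.

In this paper we determine the threshold exactly. We assume throughout that $\alpha<\beta$, which is the condition that the gas cool in finite time. Our results are as follows.

(i) For every $\gamma>1$ and $\beta-\alpha>(1+\sqrt{33})/8$, there is a sequence of eigenvalues whose real parts grow like the logarithm of their frequency (Theorem 4.3).

(ii) For $\beta=2$ and $1<\gamma\le5/3$, the remaining shocks have no eigenvalue with $\operatorname{Re}\lambda\ge0$ (Theorem 6.4). In this case spectral stability is therefore equivalent to
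$$
\alpha\ge\alpha_*:=\frac{15-\sqrt{33}}8. \tag{1.2}
$$

The mechanism is an entropic–acoustic cycle in the sense of Foglizzo and Tagger [FT]. An oscillation of the shock at frequency $\omega$ emits an entropy wave. As this wave collapses onto the wall, it acts as a piston of strength $\omega^{1-\nu}$, where $\nu=1/(\beta-\alpha)$. The resulting sound gains a factor $\omega^m$, $m=\nu/(4+2\nu)$, on its way out of the dense layer. The net exponent $1-\nu+m$ changes sign at the threshold.

Our tool is an Evans function built from the transposed eigenvalue equations, as in the theory of detonations [Er.1,HZ]. Detecting instability by high-frequency asymptotics of such a function goes back to Erpenbeck [Er.2]; see also [LWZ]. Here the decisive term comes from the singular endpoint at the wall. The stability proof rests on an invariant cone for the acoustic energy flux, together with a functional of Sonine–Pólya type [Sz, §7.31]. All constants are explicit, and no numerical integration is used.

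**Discussion and open problems.** Our results concern the spectrum under planar perturbations. Nonlinear stability for $\alpha\ge\alpha_*$ remains open. We do not treat $2\le\alpha<3$, where the layer has finite width but the cooling time is infinite. It would also be interesting to find the thresholds for transverse perturbations and for finite upstream Mach number.

**Plan of the paper.** Section 2 describes the steady shock, and Section 3 its Evans function. Instability is proved in Section 4 and stability in Sections 5–6. Section 7 comments on truncated layers.

## Section 2. The Chevalier–Imamura model

The wall is at $x=0$ and the shock at $x=x_s(t)$. Ahead of the shock, $(v,u,p)=(1,-1,0)$. After rescaling $x$ and $t$, the last equation of (1.1) becomes
$$
s_t+us_x=-K,\qquad s=\log(pv^\gamma),\qquad K=\gamma p^{\alpha-1}v^{\alpha-\beta}.
$$
The Rankine–Hugoniot conditions give, just behind the shock,
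$$
v=V:=\frac{\gamma-1}{\gamma+1},\qquad u=x_s'-V(1+x_s'),\qquad p=(1-V)(1+x_s')^2. \tag{2.1}
$$
We introduce the constants
$$
\varepsilon=\alpha-\beta+1<1,\quad \kappa=\alpha-1+\frac{\beta-\alpha}\gamma,\quad \nu=\frac1{1-\varepsilon},\quad m=\frac1{6-4\varepsilon},\quad \delta=1-\nu+m.
$$
Since $\delta=m\nu(4\varepsilon^2-7\varepsilon+1)$,
$$
\delta>0\iff\varepsilon<\varepsilon_*:=\frac{7-\sqrt{33}}8\iff\beta-\alpha>\frac{1+\sqrt{33}}8. \tag{2.2}
$$

**The steady profile.** The steady equations reduce to
$$
u=-v,\quad p=1-v,\quad vv_x=\frac g{1-a},\qquad\text{where } g=p^{\alpha-1}v^\varepsilon,\quad a=M^2=\frac v{\gamma p}.
$$
Thus $v$ increases from $0$ at the wall to $V$ at the shock, and $M$ is the local Mach number.

From now on $v\in[0,V]$ is the independent variable and $p=1-v$. A dot denotes $d/dv$, and a subscript $V$ denotes the value at the shock. In particular, $a_V=V/(1+V)<1/2$ and $1/\gamma=1-2a_V$. We also set
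$$
k=\frac\kappa p,\quad c=\frac{\kappa(1-\kappa)}{p^2},\quad h=gp^{-\kappa},\quad y=\int_0^v\frac{dv}g,\quad \tau=\int_0^v\frac{M\,dv}g,\quad Y=y_V,\quad t_c=Y+\tau_V.
$$
The number $t_c$ is the time for a particle to reach the wall plus the time for sound to return to the shock.

**Definition.** A number $\lambda$ is an *eigenvalue* if the linearization of (1.1), (2.1) has a nontrivial solution $e^{\lambda t}(v_1,u_1,p_1)(x)$, with shock displacement $e^{\lambda t}x_1$, satisfying the wall condition $u_1\to0$ as $x\to0$. The shock is *spectrally stable* if no eigenvalue has $\operatorname{Re}\lambda\ge0$.

This is the problem of [CI]. They use the coordinate $x/x_s(t)$, which changes $u_1$ by a multiple of $xv_x=O(v)$ and so does not affect the wall condition.

## Section 3. Construction of the Evans function

We measure perturbations at fixed entropy. Define $X,U,P$ by
$$
s_1=-Xs_x,\qquad u_1=U-Xu_x,\qquad p_1=P-Xp_x,
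$$
so that $v_1=-aP-Xv_x$. With $d=\lambda-v\partial_x$, the linearized equations are
$$
\begin{aligned}
-d(aP)+(U-dX)v_x&=aPv_x+v(U_x+X_xv_x),\\
dU-(U-dX)v_x&=-aPv_x-v(P_x+X_xv_x),\\
U-dX&=-kvP.
\end{aligned}
$$
Put $F=U-aP$, $G=P-U$, $w=(\lambda X-F)/v$ and $\Lambda=\lambda/g$. The third equation reads
$$
g\dot X=(1-a)vw-(a+kv)(F+G), \tag{3.1}
$$
and we obtain
$$
\dot F=-\Lambda a(F+G)-w,\quad \dot G=-\Lambda(F+aG)-w,\quad \dot w=\Lambda\big((1-a)w-k(F+G)\big). \tag{3.2}
$$
For $\lambda\ne0$ this system is equivalent to the linearized equations.

By (2.1), the perturbations of $u,p,s$ at the moving shock are $p\lambda x_1$, $2p\lambda x_1$ and $2\lambda x_1$. The last gives $(x_1-X)v_x=2pa\lambda x_1/(1-a)$. Hence $P=2p\lambda x_1/(1-a)$ and $U=(1+a)P/2$, that is,
$$
(F,G,w)=\lambda x_1\,(p,\;p,\;1-2pa\Lambda)\qquad\text{at }v=V. \tag{3.3}
$$

Since $\varepsilon<1$, the coefficient $\Lambda$ is integrable on $(0,V)$. Solutions of (3.2) therefore extend continuously to $v=0$. For the same reason, the problem
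$$
\begin{cases}
\dot\psi=\Lambda\chi,\\
\dot\chi=\Lambda a\psi+k\Sigma+cj,\\
\dfrac{dj}{dv}=-(\Lambda+k)j+\Sigma,
\end{cases}
\qquad \Sigma:=\psi+\chi,\qquad(\psi,\chi,j)(0)=(1,0,0), \tag{3.4}
$$
has a unique solution, which is entire in $\lambda$.

**Definition.** The *Evans function* is
$$
D(\lambda)=\big[p\Sigma+(1-\kappa-2pa\Lambda)j\big]_{v=V}. \tag{3.5}
$$

**Proposition 3.1.** *The function $D$ is entire, $D(\bar\lambda)=\overline{D(\lambda)}$, and $D(0)=1$. Its zeros are exactly the eigenvalues.*

**Proof.** At $\lambda=0$ the solution of (3.4) is $(1,kv,v)$, so $D(0)=1$. Differentiation shows that
$$
e^{\int_0^v\Lambda a}\big(\psi F+(\chi-kj)G+jw\big)
$$
is constant. By (3.3), therefore,
$$
F(0)=\lambda x_1e^{\int_0^V\Lambda a}D(\lambda). \tag{3.6}
$$
We have $u_1=U+Xv_x$, where $U=(F+aG)/(1-a)$ is bounded and $v_x\sim v^{\varepsilon-1}\to\infty$ at the wall.

Let $\lambda\neq0$. A solution is nontrivial exactly when $x_1\ne0$. If $F(0)\ne0$, then $X(0)=F(0)/\lambda\ne0$ and $u_1$ is unbounded. If $F(0)=0$, then $U=O(v)$ by (3.2) and $X=O(v^{2-\varepsilon})$ by (3.1), so $u_1=O(v)$.

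For $\lambda=0$ we get $F=G=w=0$ and $X\equiv x_1$, and the wall condition forces $x_1=0$. ∎

The first and third equations of (3.4) give an identity that we use on both sides of the threshold:
$$
\frac d{dv}\big(e^{\lambda y}h\Lambda j\big)=h\,\frac d{dv}\big(e^{\lambda y}\psi\big)=h\Lambda e^{\lambda y}\Sigma. \tag{3.7}
$$

## Section 4. Stability analysis below the threshold

In this section $\gamma>1$ and $\beta$ are arbitrary.

**The acoustic wave.** We first follow $(\psi,\chi)$ from the wall to the shock.

**Lemma 4.1.** *Let $\operatorname{Re}\lambda\ge0$, let $|\lambda|$ be large, and put $v_*=|\lambda|^{-4m}$. Then*
$$
|\psi|\le C\min\{1,|\lambda|^{-m}v^{-1/4}\}\,e^{\tau\operatorname{Re}\lambda},\qquad |\chi|\le C|\lambda|^{-m}v^{1/4}e^{\tau\operatorname{Re}\lambda}, \tag{4.1}
$$
*and $\psi\to1$ as $v/v_*\to0$. Moreover, as $\operatorname{Re}\lambda\to+\infty$,*
$$
\lambda^me^{-\lambda\tau_V}(\psi,\chi)(V)\to A_0\,(1,M_V),
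$$
*where*
$$
A_0=\frac{\Gamma(m+\frac12)}{2\sqrt\pi}\Big(\frac{\sqrt\gamma}{2m}\Big)^mV^{-1/4}p_V^{1/4-\kappa/2}\,e^{\kappa\sqrt\gamma\arcsin\sqrt V}.
$$

**Proof.** For $\operatorname{Re}\lambda\ge0$, the third equation of (3.4) gives $|j|\le C\int_0^v|\Sigma|$.

*Inner region.* Put $v=v_*z$ and $\chi=v_*^{1/2}\tilde\chi$. On a fixed interval $0\le z\le R$,
$$
\psi_z=\frac\lambda{|\lambda|}z^{-\varepsilon}(1+o(1))\tilde\chi,\qquad 
\tilde\chi_z=\frac\lambda{\gamma|\lambda|}z^{1-\varepsilon}(1+o(1))\psi+O(v_*^{1/2})(|\Sigma|+|j|).
$$
By Gronwall's inequality, $(\psi,\tilde\chi)$ is bounded, $\tilde\chi=O(z)$ and $\psi-1=O(z^{2-\varepsilon})$. This proves (4.1) for $z\le R$, and also the assertion $\psi\to1$.

Furthermore, $(\psi,\tilde\chi)$ differs by $o(1)$ from the solution of the system without error terms. In the variable $\zeta=4m\gamma^{-1/2}\lambda v^{3/2-\varepsilon}=\lambda\tau+o(1)$, that system is $\psi_{\zeta\zeta}+(2m/\zeta)\psi_\zeta=\psi$ with $\tilde\chi=(z/\gamma)^{1/2}\psi_\zeta$. Its solution is
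$$
\psi^0=\Gamma(m+\tfrac12)(\zeta/2)^{1/2-m}I_{m-1/2}(\zeta).
$$
The large-argument expansions of $I_{m\pm1/2}$ [O, Chapter 7] give, uniformly for $\operatorname{Re}\zeta\ge0$,
$$
\tfrac12e^{-\zeta}(\psi^0+\psi^0_\zeta)=\frac{\Gamma(m+\frac12)}{2\sqrt\pi}(\zeta/2)^{-m}\big(1+O(|\zeta|^{-1})\big). \tag{4.2}
$$
The leading $e^{-\zeta}$ terms of the two Bessel functions cancel in this sum.

*Outer region.* For $z\ge R$ set
$$
W_\pm=\tfrac12\lambda^me^{-\lambda\tau}(M^{1/2}\psi\pm M^{-1/2}\chi),\qquad \eta=\frac{\dot M}{4\Lambda M^2},\qquad \tilde W_\pm=W_\pm\pm\eta W_\mp.
$$
Both $\eta$ and $v\dot\eta$ are $O(z^{\varepsilon-3/2})$. From (3.4),
$$
\begin{aligned}
\frac{d\tilde W_+}{dv}&=(1-\eta)f+O(z^{\varepsilon-3/2}v^{-1})|W|,\\
\frac{d\tilde W_-}{dv}&=-2\Lambda M\tilde W_--(1+\eta)f+O(z^{\varepsilon-3/2}v^{-1})|W|,
\end{aligned}
$$
where
$$
f=\frac k{2M}\big((1+M)W_++(1-M)W_-\big)+\frac{c\,\lambda^me^{-\lambda\tau}j}{2M^{1/2}}.
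$$
Fix $R_0$ so that $|\eta|\le1/2$ for $z\ge R_0$. The bound on $j$ gives $|f(v)|\le Cv^{-1/2}(1+\sup_{[R_0v_*,v]}|W|)$. Since $\operatorname{Re}\Lambda\ge0$, Gronwall's inequality bounds $W$ uniformly. This completes (4.1).

Now fix $R\ge R_0$ and let $\operatorname{Re}\lambda\to\infty$. By dominated convergence in the variation of constants formulas, $\tilde W_-$ and $\lambda^me^{-\lambda\tau}j$ tend to zero at each fixed $v>0$. Hence
$$
\frac{d\tilde W_+}{dv}=\frac{k(1+M)}{2M}\tilde W_+
$$
up to a remainder of size $O(R^{\varepsilon-3/2})+o(1)$ in $L^1(Rv_*,V)$. By (4.2), and with an error of the same size,
$$
\tilde W_+(Rv_*)=\gamma^{-1/4}\frac{\Gamma(m+\frac12)}{2\sqrt\pi}\Big(\frac{\sqrt\gamma}{2m}\Big)^m.
$$
Finally, $\int_0^Vk(1+M)/(2M)\,dv=\kappa\sqrt\gamma\arcsin\sqrt V-\frac\kappa2\log p_V$. Letting $R\to\infty$ gives the limit. ∎

**The entropy wave.** Define the positive constants
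$$
A=p_V(1-M_V)(1+2M_V)A_0,\qquad B=2p_Va_V\Gamma(\nu)\nu^{1-\nu}/h_V.
$$

**Proposition 4.2.** *Let $\delta>0$. Suppose that $\operatorname{Im}\lambda>0$, $\operatorname{Re}\lambda\to+\infty$ and $\operatorname{Re}\lambda=O(\log|\lambda|)$. Then*
$$
D(\lambda)=(A+o(1))\lambda^{-m}e^{\lambda\tau_V}+(B+o(1))e^{i\pi(\nu-1)/2}|\lambda|^{1-\nu}e^{-\lambda Y}. \tag{4.3}
$$

**Proof.** Note that $\nu<1+m<2$. Let primes denote $d/dy$. As $y\to0$,
$$
h\sim(y/\nu)^{\nu-1},\qquad h'=O(y^{\nu-2}),\qquad h''=O(y^{\nu-3}).
$$
Fix $R\ge1$ and put $y_0=R/|\lambda|$. Integrate (3.7), and integrate by parts twice on $[y_0,Y]$. This gives
$$
e^{\lambda Y}h_V(\Lambda j-\psi)(V)=I-\Big[\frac{e^{\lambda y}h'\psi}\lambda\Big]_{y_0}^Y+\int_{y_0}^Ye^{\lambda y}\Big(\frac{h''\psi}\lambda+h'\chi\Big)dy, \tag{4.4}
$$
where $I=\lambda\int_0^{y_0}e^{\lambda y}h\Sigma\,dy-(e^{\lambda y}h\psi)(y_0)$.

On $[0,y_0]$ we have $v=O(|\lambda|^{-\nu})=o(v_*)$, because $\nu>4m$. So $\psi\to1$ and $\chi\to0$ there. Since $\lambda/|\lambda|\to i$,
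$$
(\nu|\lambda|)^{\nu-1}I\to i\int_0^Re^{it}t^{\nu-1}dt-R^{\nu-1}e^{iR}=i\Gamma(\nu)e^{i\pi\nu/2}+O(R^{\nu-2}).
$$

We bound the other terms of (4.4) by (4.1). Put $\delta'=\min\{m,\delta,1-\nu/2\}$. Choose a fixed $y_1>0$ so small that $e^{(y+\tau)\operatorname{Re}\lambda}\le|\lambda|^{\delta'/2}$ on $[0,y_1]$. On $[0,|\lambda|^{-1/2}]$ this exponential is bounded.

* The boundary term at $y_0$ and the $h''$ integral over $[y_0,|\lambda|^{-1/2}]$ are $O(R^{\nu-2}|\lambda|^{1-\nu})$.
* The $h''$ integral over $[|\lambda|^{-1/2},y_1]$ is $O(|\lambda|^{(\delta'-\nu)/2})=o(|\lambda|^{1-\nu})$.
* The $h'\chi$ integral over $[y_0,y_1]$ is at most
$$
C|\lambda|^{\delta'/2-m}\int_{v(y_0)}^Vv^{\varepsilon-3/4}dv\le C|\lambda|^{\delta'/2-m}\max\{1,|\lambda|^{1-\nu}\}=o(|\lambda|^{1-\nu}).
$$
* The boundary term at $Y$ and the integral over $[y_1,Y]$ are $O(|\lambda|^{-m}e^{t_c\operatorname{Re}\lambda}/\operatorname{Re}\lambda)$.

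Since $R$ is arbitrary,
$$
(\Lambda j-\psi)(V)=\big(i\Gamma(\nu)e^{i\pi\nu/2}+o(1)\big)h_V^{-1}(\nu|\lambda|)^{1-\nu}e^{-\lambda Y}+o(\lambda^{-m}e^{\lambda\tau_V}).
$$
Insert this and Lemma 4.1 into
$$
D=p\big((1-2a)\psi+\chi\big)-2pa(\Lambda j-\psi)+(1-\kappa)j.
$$
The last term is $O(|\Lambda j|/|\lambda|)$ and is absorbed in the errors. ∎

**Theorem 4.3.** *Let $\gamma>1$ and $\beta-\alpha>(1+\sqrt{33})/8$. For every large integer $n$ there is an eigenvalue $\lambda_n$ with*
$$
t_c\lambda_n=\delta\log\frac{2\pi n}{t_c}+\log\frac BA+i\pi\Big(2n+\frac{1+\nu+m}2\Big)+o(1). \tag{4.5}
$$
*In particular, $\operatorname{Re}\lambda_n\to+\infty$.*

**Proof.** By (2.2), $\delta>0$. Define $\lambda_n^0$ by (4.5) without the error term, and put $\lambda=\lambda_n^0+\xi$. By (4.3),
$$
A^{-1}\lambda^me^{-\lambda\tau_V}D(\lambda)\to1-e^{-t_c\xi}
$$
locally uniformly in $\xi$. Hurwitz's theorem gives a zero $\xi_n\to0$. ∎

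**Remark 4.4.** In this range the linearized problem is ill-posed: no bound $Ce^{Ct}$ can hold in a norm that is finite on the normal modes.

**Remark 4.5.** For $\gamma=5/3$, $\beta=2$, $\alpha=1$, we have $\delta=1/6$, $t_c\approx0.320$ and $B/A\approx0.312$. The real part of $\lambda_n^0$ first becomes positive near $n=55$. This suggests why the instability was not seen among the eight modes of [Mi].

## Section 5. Energy estimates

In Sections 5 and 6 we assume $\beta=2$, $1<\gamma\le5/3$ and $\varepsilon_*\le\varepsilon<1$. Then $g=(pv)^\varepsilon$ and
$$
\begin{gathered}
\varepsilon>0.156,\qquad V\le\tfrac14,\qquad p\ge\tfrac34,\qquad a\le\tfrac15,\\
1-\kappa=2a_V(1-\varepsilon),\qquad 0.662<\kappa<1,\qquad \kappa\gamma=1+\varepsilon(\gamma-1).
\end{gathered} \tag{5.1}
$$
Define
$$
\Phi=\operatorname{Re}(\psi\bar\chi),\qquad E=a|\psi|^2+|\chi|^2,\qquad \Psi=E+2\Phi=|\Sigma|^2-(1-a)|\psi|^2.
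$$
Note that $2M|\Phi|\le E$ and $\dot a=1/(\gamma p^2)$. From (3.4),
$$
\begin{aligned}
\dot\Phi&=E\operatorname{Re}\Lambda+k(|\psi|^2+\Phi)+c\operatorname{Re}(\psi\bar j),\\
\dot E&=4a\Phi\operatorname{Re}\Lambda+\dot a|\psi|^2+2k(\Phi+|\chi|^2)+2c\operatorname{Re}(\chi\bar j),\\
\tfrac d{dv}|j|^2&=-2(\operatorname{Re}\Lambda+k)|j|^2+2\operatorname{Re}(\Sigma\bar j).
\end{aligned} \tag{5.2}
$$

**Lemma 5.1.** *For $\operatorname{Re}\lambda\ge0$ and $0<v\le V$,*
$$
\Psi\ge\int_0^v\big(\dot a|\psi|^2+1.98\,k|\Sigma|^2\big)>0,\qquad |j|^2\le\frac v\kappa\int_0^vk|\Sigma|^2\le\frac{v\Psi}{1.98\,\kappa}.
$$

**Proof.** We have $|j|\le\int_0^v|\Sigma|$, which gives the first bound on $|j|^2$. By (5.2),
$$
\frac d{dv}\big(\Psi-c|j|^2\big)=(2E+4a\Phi+2c|j|^2)\operatorname{Re}\Lambda+\dot a|\psi|^2+2k|\Sigma|^2-\frac{2\kappa(1-\kappa)^2}{p^3}|j|^2.
$$
The first term on the right is nonnegative. Since $\int_0^{1/4}vp^{-3}dv=1/18$, the integral of the last term has modulus at most $\frac19(1-\kappa)^2\int_0^vk|\Sigma|^2\le0.02\int_0^vk|\Sigma|^2$. Integration gives the result. ∎

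**Lemma 5.2 (Invariant cone).** *For $\operatorname{Re}\lambda\ge0$ and $0<v\le V$, we have $2\Phi\ge E>0$.*

**Proof.** Positivity of $E$ follows from $\Psi>0$. Let $\vartheta=p/(1+2v)$. Then $\frac12\le\vartheta\le1$ and $\dot\vartheta=-\vartheta(1+2\vartheta)/p$. We show that $\Phi>\vartheta E$.

This holds for small $v$, because $\Phi=\kappa v+o(v)$, $E=v/\gamma+o(v)$ and $\kappa\gamma>1$. Suppose there is a first point at which $\Phi=\vartheta E$. There (5.2) gives
$$
\begin{aligned}
\frac d{dv}(\Phi-\vartheta E)={}&(1-4a\vartheta^2)E\operatorname{Re}\Lambda+(k-\vartheta\dot a)|\psi|^2+k\vartheta(1-2\vartheta)E\\
&-2k\vartheta|\chi|^2-\dot\vartheta E+c\operatorname{Re}\big((\psi-2\vartheta\chi)\bar j\big).
\end{aligned}
$$
We use $|\chi|^2\le E$, $c=(1-\kappa)k/p$, and $k-\vartheta\dot a\ge2vk/(1+2v)\ge\frac43vk$. These give
$$
\frac p{1-\kappa}\frac d{dv}(\Phi-\vartheta E)\ge2.5\,v|\psi|^2+\vartheta(1+2\vartheta)E-k|j|\big(|\psi|+2\vartheta|\chi|\big).
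$$
At this point $\Psi=(1+2\vartheta)E$, so Lemma 5.1 gives $k^2|j|^2\le0.9\,v(1+2\vartheta)E$. Therefore
$$
k|j||\psi|-2.5\,v|\psi|^2\le\frac{k^2|j|^2}{10v}\le0.18\,\vartheta(1+2\vartheta)E,\qquad 2\vartheta k|j||\chi|\le0.68\,\vartheta(1+2\vartheta)E.
$$
The derivative is thus positive, which is a contradiction. ∎

The cone condition implies
$$
2E\le\Psi\le4\Phi,\qquad |\psi|\le|\Sigma|,\qquad |\chi|\le2|\psi|,\qquad \Psi\le8|\psi|^2. \tag{5.3}
$$
Together with Lemma 5.1, it also yields
$$
\int_0^V\frac{|\psi|^2}p\,dv\le\frac{\Psi_V}{\gamma^{-1}+1.98\,\kappa}\le\frac{\Psi_V}{1.9}. \tag{5.4}
$$

**Corollary 5.3.** *For $\operatorname{Re}\lambda\ge0$ and $r\ge0$,*
$$
2a_V\int_0^V\Big(\frac vV\Big)^r\frac{|\psi|}{\gamma p}\,dv\le\frac{0.101}{\sqrt{1+2r}}\,\Psi_V^{1/2}, \tag{5.5}
$$
$$
2a_V\int_0^V|k\Sigma+cj|\,dv\le0.168\,\Psi_V^{1/2},\qquad 2a_V|\chi_V|\le0.283\,\Psi_V^{1/2}. \tag{5.6}
$$

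**Proof.** For (5.5), use Cauchy–Schwarz, (5.4), and $V/(\gamma^2p_V)=a_V(1-2a_V)\le0.12$.

Since $\int_0^Vk\le\log\frac43$ and $\int_0^Vc\le\frac1{12}$, Lemma 5.1 gives $\int_0^Vk|\Sigma|\le0.382\,\Psi_V^{1/2}$ and $\int_0^Vc|j|\le0.037\,\Psi_V^{1/2}$. This proves the first part of (5.6). The second follows from $|\chi|^2\le\Psi/2$. ∎

## Section 6. Stability analysis at and above the threshold

For $\operatorname{Re}\lambda\ge0$ we have $|\Sigma_V|^2\ge\Psi_V>0$. By (3.5) and (5.1), we may therefore write
$$
D=p_V\Sigma_V(1-\Theta),\qquad \Theta(\lambda)=\Big[2a\Big(\Lambda-\frac{1-\varepsilon}p\Big)\frac j\Sigma\Big]_{v=V}. \tag{6.1}
$$
We shall show that $|\Theta|<1$ on the imaginary axis. By symmetry it suffices to take $\lambda=i\omega$ with $\omega\ge0$. Put
$$
L=V|\Lambda_V|,\qquad N(v)=v|\Lambda|M=\omega\gamma^{-1/2}v^{3/2-\varepsilon}p^{-1/2-\varepsilon}.
$$

**Low frequencies.** These are covered directly by Lemma 5.1.

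**Lemma 6.1.** *Either $|\Theta(i\omega)|<1$, or*
$$
L\ge1.4\quad\text{and}\quad N_V\ge0.55. \tag{6.2}
$$

**Proof.** We have $(1-\varepsilon)^2V^2/p_V^2\le0.08$, $a_V^2/V=a_V(1-a_V)$ and $1.98\,\kappa>1.31$. Lemma 5.1 then gives
$$
|\Theta|^2\le\frac4{1.31}\,a_V(1-a_V)(L^2+0.08).
$$
If $|\Theta|\ge1$, it follows that $a_V(1-a_V)(L^2+0.08)>0.327$. Since $a_V\le1/5$, this implies $L^2>1.96$ and $N_V^2=a_VL^2>0.31$. ∎

**High frequencies.** Here we must bound the wall value $\psi(0)=1$ by the energy at the shock, with the exact power of $\omega$. Set
$$
\hat\Psi=\Psi_V+0.8\,a_V|\psi_V|^2.
$$

**Lemma 6.2.** *If $\varepsilon\le0.6$ and (6.2) holds, then*
$$
0.9\le\Big(\frac{3\nu L}4\Big)^m\Big(\frac{\hat\Psi}{2a_V}\Big)^{1/2}.
$$

**Proof.** Let $N_0=0.6(1-\varepsilon)\in[0.24,0.51]$, and define $v_0\in(0,V)$ by $N(v_0)=N_0$.

*Step 1: $|\psi(v_0)|\ge0.9$.* By (5.3), $\psi$ never vanishes. With $\mu=p^\kappa g$, system (3.4) gives
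$$
\frac d{dv}(\mu\dot\psi)=\mu\Lambda(\Lambda a\psi+k\psi+cj).
$$
By Lemma 5.1 and (5.3), $|j|^2\le8v|\psi|^2/(1.98\,\kappa)$. By (5.1), $(1-\kappa)\sqrt{\kappa\gamma}\le0.355$. Since $\Lambda$ is imaginary, we obtain
$$
\frac d{dv}\Big(\mu\frac{d|\psi|}{dv}\Big)\ge\operatorname{Re}\Big(\frac{\bar\psi}{|\psi|}\frac d{dv}(\mu\dot\psi)\Big)\ge-\mu q|\psi|,\qquad q=\frac{N^2}{v^2}+\frac{0.72\,N}{vp^{3/2}}.
$$
The two terms of $\mu q$ are $v^{1-\varepsilon}$ and $v^{1/2}$ times increasing functions. Hence
$$
\frac1\mu\int_0^v\mu q\le\frac{N^2}{(2-\varepsilon)v}+0.74\,N.
$$
Let $\ell(v)=1-\int_0^v\mu^{-1}\int_0^{v'}\mu q$. On $[0,v_0]$ we have $N\le N_0(v/v_0)^{3/2-\varepsilon}$, so
$$
0\le1-\ell\le\frac{N_0^2}{(2-\varepsilon)(3-2\varepsilon)}+\frac{0.185\,N_0}{5/2-\varepsilon}\le0.053+0.041<0.1.
$$
The Wronskian $\mu\big(\ell\,\frac{d|\psi|}{dv}-|\psi|\dot\ell\big)$ vanishes at $0$, and its derivative is at least $\mu q|\psi|(1-\ell)\ge0$. Thus $|\psi|\ge\ell\ge0.9$ on $[0,v_0]$.

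*Step 2: a monotone functional on $[v_0,V]$.* Put
$$
b=\tfrac54-\varepsilon+(\varepsilon+\kappa)\frac vp,\qquad Q=N^2+\frac b4,\qquad Z=v\Lambda\chi+\frac\psi4,\qquad S=v^{1/2}\Big(|\psi|^2+\frac{|Z|^2}Q\Big).
$$
Then $v\dot\psi=Z-\psi/4$ and $v\dot Z=bZ-Q\psi+v^2\Lambda(k\psi+cj)$. Consequently,
$$
v^{1/2}Q\dot S=\Big(\tfrac12+2b-\frac{v\dot Q}Q\Big)|Z|^2+2v^3|\Lambda|^2\Big(k\Phi+c\operatorname{Re}\frac{\bar jZ}{v\Lambda}\Big). \tag{6.3}
$$
Now $2v\dot N/N=3-2\varepsilon+(1+2\varepsilon)v/p$ and $v\dot b/b\le1+v/p$. Since $\kappa\ge1/2$, both are at most $\frac12+2b$. So the first term of (6.3) is nonnegative.

For the second term we use $N\ge0.24$, Lemma 5.1 and (5.3):
$$
\Big|\frac Z{v\Lambda}\Big|\le\Big(1+\frac1{16N^2}\Big)^{1/2}E^{1/2}\le1.45\,E^{1/2},\qquad |j|E^{1/2}\le1.24\,\Phi,\qquad c\le0.46\,k.
$$
The product of these three constants is less than $1$. Hence $\dot S\ge0$.

*Step 3.* By Cauchy–Schwarz, $|Z|^2/Q\le|\chi|^2/a+|\psi|^2/(4b)$. Since $b\ge0.65$, we obtain
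$$
0.81\,v_0^{1/2}\le S(v_0)\le S(V)\le V^{1/2}\Big(\frac{E_V}{a_V}+0.4|\psi_V|^2\Big)\le V^{1/2}\frac{\hat\Psi}{2a_V}.
$$
Finally, $(V/v_0)^{1/4}\le(N_V/N_0)^m$ and $N_V/N_0=M_V\nu L/0.6\le3\nu L/4$. ∎

**Proposition 6.3.** *We have $|\Theta(i\omega)|<1$ for all real $\omega$.*

**Proof.** By Lemma 6.1 we may assume (6.2). Since $h(0)=0$, identity (3.7) gives
$$
(\Lambda j)(V)=\psi_V-\frac1{h_V}\int_0^Ve^{\lambda(y-Y)}\psi\,\dot h\,dv. \tag{6.4}
$$
It is enough to find $C_1,C_2$ such that
$$
2a_V|\Lambda j|(V)\le2a_VC_1|\psi_V|+C_2\hat\Psi^{1/2},\qquad \tfrac14C_1^2+C_2^2\le0.94. \tag{6.5}
$$
Indeed, $|\Sigma_V|^2=\hat\Psi+(1-1.8a_V)|\psi_V|^2$ and $4a_V^2/(1-1.8a_V)\le\frac14$. So (6.1), (6.5) and Cauchy–Schwarz give $|\Theta|^2\le0.94\,(1+0.08/L^2)<1$.

Put $\sigma=\kappa-\varepsilon=(1-\varepsilon)/\gamma$. Then
$$
h=v^\varepsilon p^{-\sigma}\le h_V(v/V)^\varepsilon,\qquad \dot h=\big(\varepsilon+(1-\varepsilon)a\big)h/v.
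$$

*Case I: $\varepsilon\ge0.6$.* Here $\dot h$ is square integrable, with
$$
\int_0^V\frac{\dot h^2}{h_V^2}\,dv\le\frac{(0.2+0.8\varepsilon)^2}{(2\varepsilon-1)V}\le\frac{2.312}V.
$$
Also $\kappa\ge0.84$, so (5.4) gives $\int_0^V|\psi|^2\le\Psi_V/2.26$. Since $4a_V^2/V\le0.64$, we get (6.5) with $C_1=1$ and $C_2^2=0.66$.

*Preparation for $\varepsilon\le0.6$.* We subtract from $h$ its leading power $h_0=(y/\nu)^{\nu-1}$. Since
$$
v^{1-\varepsilon}\le y/\nu\le v^{1-\varepsilon}p^{-\varepsilon}, \tag{6.6}
$$
we have $\dot h_0=\varepsilon p^{\sigma-\theta}h/v$, where $\theta=\theta(v)$ lies between $\varepsilon$ and $\varepsilon(\nu-1)$. In particular, $0\le\theta\le0.9$. Thus
$$
\dot h-\dot h_0=\frac hv\Big(\frac{\sigma v}p+\varepsilon(1-p^{\sigma-\theta})\Big),\qquad -\frac vp\le1-p^{\sigma-\theta}\le\frac{\sigma v}p.
$$
As $\varepsilon-\sigma\le(1+\varepsilon)\sigma$, it follows that
$$
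|\dot h-\dot h_0|\le(1-\varepsilon^2)\frac h{\gamma p}. \tag{6.7}
$$

With primes denoting $d/dy$, define for $l=1,2$
$$
H_l(y)=\frac{e^{\lambda(y-Y)}}{\lambda h_V}\int_0^\infty t^{l-1}e^{-t}\,h_0'\Big(y+\frac{it}\omega\Big)dt.
$$
Then $H_1'=e^{\lambda(y-Y)}h_0'/h_V$ and $H_2'=\lambda H_1$. Two integrations by parts in (6.4), using (3.4), give
$$
(\Lambda j)(V)=(1-H_1(Y))\psi_V+J_1-J_2-J_3+J_4,
$$
where
$$
\begin{aligned}
J_1&=H_1(0),& J_2&=\int_0^V\Big(e^{\lambda(y-Y)}\frac{\dot h-\dot h_0}{h_V}+H_2\Lambda a\Big)\psi\,dv,\\
J_3&=\int_0^VH_2(k\Sigma+cj)\,dv,& J_4&=H_2(Y)\chi_V.
\end{aligned}
$$
Write $\|J\|=2a_V|J|\hat\Psi^{-1/2}$. We take $C_1=|1-H_1(Y)|$ and $C_2=\sum_{i=1}^4\|J_i\|$.

The wall term is explicit:
$$
|J_1|=\frac{\Gamma(\nu)(\nu\omega)^{1-\nu}}{h_V}=\Gamma(\nu)p_V^\kappa(p_V\nu L)^{1-\nu}\le\Gamma(\nu)p_V^\kappa\Big(\frac{3\nu L}4\Big)^{1-\nu}. \tag{6.8}
$$
By Lemma 6.2,
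$$
\|J_1\|\le\frac{\sqrt{2a_V}\,p_V^\kappa}{0.9}\,\Gamma(\nu)\Big(\frac{3\nu L}4\Big)^\delta.
$$
The threshold enters here: $\delta\le0$, so the last factor is at most $\nu^\delta$ at every frequency satisfying (6.2).

The function $a_Vp_V^{1.32}$ increases for $V\le1/4$, so $\sqrt{2a_V}\,p_V^\kappa\le0.5231$. Also $\Gamma(\nu)\le\nu^{\nu-1/2}e^{1-\nu}$ for $\nu\ge1$, because $\Gamma'/\Gamma<\log\nu-1/(2\nu)$. Hence
$$
\|J_1\|\le0.582\,\nu^{m+1/2}e^{1-\nu}. \tag{6.9}
$$

*Case II: $\varepsilon_*\le\varepsilon\le1/2$.* Here $\nu\le2$ and $m\le1/4$. Since $\nu^{7/4}e^{1-\nu}\le1.26$, estimate (6.9) gives $\|J_1\|\le0.74(1-\varepsilon)$.

We have $|h_0'(y+it/\omega)|\le\min\{h_0'(y),h_0'(t/\omega)\}$ and $\sigma-\theta\ge\sigma-\varepsilon\ge-0.2$. With (6.8), these give
$$
|H_l|\le\frac{\dot h_0}{|\Lambda|h_V}\le\frac{1.06\,\varepsilon h}{v|\Lambda|h_V},\qquad |H_2|\le(\nu-1)|J_1|\le\varepsilon\nu^{3/2}e^{1-\nu}\le1.12\,\varepsilon.
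$$
In particular, $|H_l(Y)|\le0.76\,\varepsilon$. By (6.7) and (5.5),
$$
\|J_2\|\le0.101\,\frac{1+1.06\,\varepsilon-\varepsilon^2}{\sqrt{1+2\varepsilon}}\le0.101.
$$
The last step uses $\sqrt{1+2\varepsilon}\ge1+\varepsilon-\varepsilon^2/2$ and $\varepsilon\ge0.12$. By (5.6), $\|J_3\|\le0.19\,\varepsilon$ and $\|J_4\|\le0.22\,\varepsilon$. Therefore
$$
\tfrac14C_1^2+C_2^2\le\tfrac14(1+0.76\,\varepsilon)^2+(0.841-0.33\,\varepsilon)^2.
$$
The right side is convex in $\varepsilon$, and is less than $0.94$ at both $\varepsilon=0.15$ and $\varepsilon=0.5$. This proves (6.5).

*Case III: $1/2<\varepsilon\le0.6$.* Here $2<\nu\le5/2$ and $m\le5/18$, so (6.9) gives $\|J_1\|\le0.37$.

By (6.6), $Y/\nu\le L/\omega$. The probability densities $e^{-t}$ and $te^{-t}$ have second moments at most $6$. Jensen's inequality therefore gives, on $[0,Y]$,
$$
|H_l|\le\frac\varepsilon{\omega h_V}\Big(\frac{Y^2+6/\omega^2}{\nu^2}\Big)^{(\nu-2)/2}\le\frac\varepsilon L\,p_V^{\sigma-\varepsilon(\nu-1)}\exp\frac{3(\nu-2)}{\nu^2L^2}.
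$$
The exponent of $p_V$ is at least $-0.66$, and the argument of the exponential is at most $0.24/1.96$. Hence $|H_l|\le0.83/L\le0.6$.

The argument of $h_0'(Y+it/\omega)$ lies in $[0,\pi/4]$, so $\operatorname{Re}H_1(Y)\ge0$. Thus $C_1^2\le1.36$.

Next, $|H_2\Lambda a|\le0.83\,(v/V)^{0.4}/(\gamma p)$. By (6.7) and (5.5),
$$
\|J_2\|\le0.101\Big(\frac{0.75}{\sqrt2}+\frac{0.83}{\sqrt{1.8}}\Big)\le0.117.
$$
By (5.6), $\|J_3\|\le0.101$ and $\|J_4\|\le0.17$. So $C_2\le0.76$ and $\frac14C_1^2+C_2^2\le0.92$. This proves (6.5) in the last case. ∎

**The threshold.** It remains to pass from the imaginary axis to the half-plane.

**Theorem 6.4.** *Let $\beta=2$, $1<\gamma\le5/3$ and $\alpha<2$. The steady radiative shock is spectrally stable if and only if $\alpha\ge(15-\sqrt{33})/8$. For smaller $\alpha$ it has infinitely many eigenvalues with positive real part.*

**Proof.** For $\alpha<\alpha_*$, apply Theorem 4.3.

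For $\alpha\ge\alpha_*$ we have $\varepsilon=\alpha-1\ge\varepsilon_*$. By Lemma 5.1, $\Theta$ is analytic near each point of $\{\operatorname{Re}\lambda\ge0\}$ and satisfies $|\Theta|\le C(1+|\lambda|)$ there. Proposition 6.3 and the Phragmén–Lindelöf principle give $|\Theta|\le1$ in this half-plane. The inequality is strict on the boundary, and hence everywhere by the maximum principle. By (6.1), $D$ has no zeros with $\operatorname{Re}\lambda\ge0$, and Proposition 3.1 completes the proof. ∎

## Section 7. Extensions

**Truncated layers.** Computations avoid the singularity at the wall by stopping at a small specific volume $v_c>0$. Suppose that the wall condition is replaced by $U(v_c)=0$, and normalize $\lambda x_1=1$ in (3.3). Then $U(v_c)$ is an entire function of $\lambda$. Since the coefficients of (3.2) are integrable, it converges locally uniformly to $e^{\int_0^V\Lambda a}D(\lambda)$ as $v_c\to0$, by (3.6).

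By Hurwitz's theorem, each eigenvalue in Theorem 4.3 is a limit of eigenvalues of the truncated problems. Below the threshold, therefore, the truncated layer is unstable for all small $v_c$, and the number of its unstable eigenvalues tends to infinity as $v_c\to0$.
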